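\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\ol}{\overline}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Above dimension eight, cohomology does not see HKT metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

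\begin{abstract}
A compact manifold with Obata holonomy in $SL(2,\HH)$ admits an HKT metric if and only if it satisfies the $\partial\partial_J$-lemma. We show that no criterion of this kind exists for $SL(n,\HH)$ with $n\geq3$. We construct a compact $SL(n,\HH)$-manifold without HKT metrics whose quaternionic Dolbeault algebra, together with its real structure and trace, is quasi-isomorphic to that of a hyperk\"ahler manifold. In particular it satisfies the $\partial\partial_J$-lemma, the hard Lefschetz theorem and the Hodge--Riemann relations. For $n\geq4$ we match the whole de Rham algebra, with its $Sp(1)$-action and its four differentials. The manifolds are flat, with holonomy in two real forms of $O(2,\C)$, and the quasi-isomorphisms come from a Wick rotation between these forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(Z,I,J,K)$ be a compact hypercomplex manifold of real dimension $4n$. The forms of type $(p,0)$ with respect to $I$ make up a graded algebra $A^{\bullet,0}(Z)$, the \emph{quaternionic Dolbeault algebra}. It carries two anticommuting differentials and an antilinear automorphism,
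\[
\partial,\qquad \partial_J=J^{-1}\ol\partial J,\qquad \JJ\alpha=J\ol\alpha .
\]
A hyperhermitian metric is determined by its fundamental form $\Omega\in A^{2,0}(Z)$, and is called \emph{HKT} if $\partial\Omega=0$. These metrics are the quaternionic counterparts of K\"ahler metrics.

Suppose that $Z$ is an $SL(n,\HH)$-manifold, that is, the holonomy of its Obata connection lies in $SL(n,\HH)$. Then $A^{\bullet,0}(Z)$ also has a trace, and an HKT metric has strong cohomological consequences. The main one is the \emph{$\partial\partial_J$-lemma}: every $\partial$-closed, $\partial_J$-exact form is $\partial\partial_J$-exact (see \cite{V02} and \cite[Theorem 2.3]{GLV}). Gentili and Tardini \cite{GT} deduced from it that $(A^{\bullet,0}(Z),\partial)$ is formal.

For $n=2$ there is a converse. Grantcharov, Lejmi and Verbitsky \cite{GLV} proved that a compact $SL(2,\HH)$-manifold admits an HKT metric if and only if $\dim H^1(Z,\mathcal O)$ is even, and hence if and only if the $\partial\partial_J$-lemma holds. Lejmi and Weber \cite{LW1,LW2} introduced numbers which measure how far a manifold is from being ``cohomologically HKT'', and used them to give another criterion for $n=2$.

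This work leaves open whether the existence of an HKT metric can be read off from cohomology when $n\geq3$. To our knowledge even the converse of the $\partial\partial_J$-lemma was undecided in these dimensions. We show that the answer is negative for every $n\geq 3$, even if one allows all quasi-isomorphism invariants of the quaternionic Dolbeault algebra.

\subsection{Relations between algebras}
Put $V=\HH^n$. We use two conjugate subgroups $O_+$ and $O_-$ of $GL(n,\C)$, both isomorphic to $O(2,\C)$, whose real points are $O(2)$ and $O(1,1)$. We construct compact flat manifolds $X$ and $M$. The holonomy of $X$ is a finite dihedral subgroup of $O(2)$, and that of $M$ is an infinite dihedral subgroup of $O(1,1)$. Their algebras are related as follows:
\[
A^{\bullet,0}(X)\ \longleftarrow\ \big(\Ext^{\bullet,0}V^*\big)^{O_+}
\ \xrightarrow{\ \ W\ \ }\ \big(\Ext^{\bullet,0}V^*\big)^{O_-}\ \longrightarrow\ A^{\bullet,0}(M).
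\]
The outer arrows are the inclusions of the parallel forms. The map $W$ multiplies two of the quaternionic coordinates by the complex scalar $i$. It is not real on the exterior algebra, but it is real on the invariants, and it sends a positive form to an indefinite one. Quasi-isomorphisms are defined in Section~\ref{ssec:qis}.

\begin{thm}\label{thm:main}
For every $n\geq3$ there are compact connected $SL(n,\HH)$-manifolds $M$ and $X$, with flat Obata connections, such that:
\begin{enumerate}
\item $X$ is hyperk\"ahler;
\item $M$ admits no HKT metric;
\item there are a finite-dimensional algebra $R$ with zero differentials, and quasi-isomorphisms
\[
A^{\bullet,0}(X)\longleftarrow R\longrightarrow A^{\bullet,0}(M)
\]
which commute with $\JJ$ and induce the same trace on $R$.
\end{enumerate}
\end{thm}

The bound $n\geq3$ is optimal, by \cite{GLV}. One dimension higher, it does not help to use forms of all types. Let $A(Z)$ be the algebra of all complex differential forms, with its conjugation, its $Sp(1)$-action and its differentials $d,d_I,d_J,d_K$. For hyperk\"ahler manifolds this structure is studied in \cite{Co}.

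\begin{thm}\label{thm:full}
For every $n\geq4$ there are a compact hyperk\"ahler manifold $Y$, a finite-dimensional algebra $R'$ with zero differentials, and quasi-isomorphisms
\[
A(Y)\longleftarrow R'\longrightarrow A(M)
\]
which commute with conjugation and with $Sp(1)$, and induce the same integral on $R'$. Here $M$ is the manifold of Theorem~\ref{thm:main}.
\end{thm}

We do not know whether Theorem~\ref{thm:full} holds for $n=3$.

\subsection{Applications}
The first application determines when the $\partial\partial_J$-lemma has a converse.

\begin{cor}\label{cor:converse}
The statement ``every compact $SL(n,\HH)$-manifold satisfying the $\partial\partial_J$-lemma admits an HKT metric'' is true if and only if $n\leq2$.
\end{cor}

Adding the other usual consequences of positivity does not repair the statement.

\begin{cor}\label{cor:package}
Let $n\geq3$. The manifold $M$ has the following properties.
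\begin{enumerate}
\item Some class in $H^{2,0}_\partial(M)$ satisfies the quaternionic hard Lefschetz theorem and Hodge--Riemann relations.
\item For every induced complex structure $L$, the complex manifold $(M,L)$ satisfies the $\partial\ol\partial$-lemma, and some real $(1,1)$-class satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. However, $(M,L)$ is not K\"ahler.
\end{enumerate}
\end{cor}

Verbitsky \cite{V05} proved that a compact hypercomplex manifold of K\"ahler type admits a hyperk\"ahler structure. By (2), the hypothesis cannot be replaced by these cohomological consequences of it.

\begin{remark}
A double cover of $M$ is an almost abelian hypercomplex solvmanifold, a quaternionic version of the manifolds of Nakamura \cite{Na}. Such solvmanifolds, and the scarcity of HKT metrics on them, are studied in \cite{AB,LT}. In complex geometry, it is known from the work of Kasuya \cite{Ka} that Nakamura manifolds have a Hodge decomposition for suitable lattices, and the lattice condition in our appendix follows this idea. The double cover itself violates the Hodge--Riemann relations when $n=3$ (Remark~\ref{rem:cover}). It is the extra involution which makes $M$ indistinguishable from a hyperk\"ahler manifold.
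\end{remark}

\subsection{Summary of article}
Section~\ref{sec:prelim} fixes notation and gives a criterion for the parallel forms to carry all of the cohomology. In Section~\ref{sec:manifolds} we construct $M$, $X$ and $Y$, state that they satisfy this criterion, and show that $M$ has no HKT metric. Section~\ref{sec:qis} defines $W$ and proves the two theorems, and Section~\ref{sec:apps} proves the corollaries. The appendix verifies the criterion by Fourier analysis.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation}
We write $1,I,J,K$ for the standard basis of $\HH$, and reserve $i$ for the complex scalar. Let $\langle\ ,\ \rangle$ be the complex bilinear form on $\HH_\C=\HH\otimes_\R\C$ for which this basis is orthonormal. The anticommutator of two operators is denoted by $\{\ ,\ \}$.

Let $Z$ be a compact connected hypercomplex manifold. A unit quaternion $a$ acts on covectors by $a\alpha=\alpha\circ a^{-1}$. This extends linearly to an action of $\HH_\C$ on complex covectors, and multiplicatively to an action of $Sp(1)$ on $A(Z)$. The \emph{induced complex structures} are the unit imaginary quaternions $L$. Types of forms refer to $I$ unless we say otherwise. The projectors onto covectors of types $(1,0)$ and $(0,1)$ are
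\[
e=\tfrac12(1+iI),\qquad e'=\tfrac12(1-iI).
\]
They satisfy
\begin{equation}\label{eq:pairings}
\langle e,e\rangle=\langle e',e'\rangle=0,\qquad \langle e,e'\rangle=\tfrac12 .
\end{equation}
The fundamental form of a hyperhermitian metric $g$ is $\Omega=\omega_J+i\omega_K$, where $\omega_L=g(L\,\cdot,\cdot)$.

\subsection{The differentials}
The Obata connection $\nabla$ is the unique torsion-free connection preserving $I,J,K$. For $a\in\HH_\C$ put
\[
d_a=\sum_j a(E^j)\wedge\nabla_{E_j},
\]
where $(E_j)$ is a local frame and $(E^j)$ is its dual. Since $\nabla$ is torsion-free and commutes with $Sp(1)$, we have
\[
d_1=d,\qquad d_L=LdL^{-1},\qquad \partial=d_e,\qquad \ol\partial=d_{e'},\qquad \partial_J=d_{J^{-1}e'} .
\]
In this paper $\nabla$ is always flat. In affine coordinates $d_a=\sum_j a(dy_j)\wedge\partial/\partial y_j$, so all the $d_a$ anticommute. We write $P(Z)\subset A(Z)$ for the subalgebra of parallel forms, on which every $d_a$ vanishes.

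On an $SL(n,\HH)$-manifold we fix a parallel $(2n,0)$-form $\Phi$ which is pointwise a positive multiple of $\Omega^n$. The \emph{trace} of $\alpha\in A^{2n,0}(Z)$ is
\[
\tr(\alpha)=\int_Z\alpha\wedge\ol\Phi .
\]

\subsection{Quasi-isomorphisms}\label{ssec:qis}
A pair $(\delta,\delta')$ of anticommuting differentials has four cohomologies: that of $\delta$, that of $\delta'$, and the Bott--Chern and Aeppli cohomologies
\[
\frac{\ker\delta\cap\ker\delta'}{\im\delta\delta'},\qquad
\frac{\ker\delta\delta'}{\im\delta+\im\delta'} .
\]
A \emph{quasi-isomorphism} into $A^{\bullet,0}(Z)$ is a map of graded algebras which commutes with $\partial$ and $\partial_J$ and induces isomorphisms on all four cohomologies of this pair.

A \emph{quasi-isomorphism} into $A(Z)$ is an $Sp(1)$-equivariant map of graded algebras which commutes with all $d_a$ and induces isomorphisms on the following: de Rham cohomology; the four cohomologies of $(\partial,\partial_J)$ on forms of type $(\bullet,0)$; and the four cohomologies of the Dolbeault operators of every $L$.

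\subsection{Lemma on contractible subspaces}

\begin{definition}\label{def:contractible}
Let $F\subset A(Z)$ be a graded subspace which is stable under $Sp(1)$ and all $d_a$. We call $F$ \emph{contractible} if there are operators $h_b:F\to F$ of degree $-1$, linear in $b\in\HH_\C$ and preserving $F\cap A^{\bullet,0}(Z)$, such that
\begin{equation}\label{eq:clifford}
\{d_a,h_b\}=\langle a,b\rangle\operatorname{id}_F\qquad\text{for all }a,b\in\HH_\C .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:criterion}
Suppose that $A(Z)=P(Z)\oplus F$ with $F$ contractible. Then the inclusions $P(Z)\to A(Z)$ and $P^{\bullet,0}(Z)\to A^{\bullet,0}(Z)$ are quasi-isomorphisms. Moreover $Z$ satisfies the $\partial\partial_J$-lemma, and $(Z,L)$ satisfies the $\partial\ol\partial$-lemma for every $L$.
\end{lemma}

\begin{proof}
Let $\delta,\delta'$ be anticommuting differentials on a vector space, and let $h,h'$ be operators with
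\[
\{\delta,h\}=\{\delta',h'\}=1,\qquad \{\delta,h'\}=\{\delta',h\}=0 .
\]
We claim that all four cohomologies vanish. Clearly $\delta$ and $\delta'$ are acyclic. If $\delta\alpha=\delta'\alpha=0$, then $\alpha=\delta h\alpha$ and $\delta'h\alpha=0$, so that $\alpha=\delta\delta'h'h\alpha$. If $\delta\delta'\alpha=0$, then $h\delta\alpha$ is $\delta'$-closed, hence $\delta'$-exact, and $\alpha=\delta h\alpha+h\delta\alpha$ lies in $\im\delta+\im\delta'$. This proves the claim.

Both $P(Z)$ and $F$ are stable under $Sp(1)$, so both are sums of their components of pure type, for every $L$. By \eqref{eq:pairings} and \eqref{eq:clifford}, the claim applies to $F$ with
\[
(\delta,\delta',h,h')=(\partial,\ol\partial,2h_{e'},2h_e),
\]
and in the same way with $L$ in place of $I$. Since $\C+\C I$ is orthogonal to $\C J+\C K$, it also applies to $F\cap A^{\bullet,0}(Z)$ with
\[
(\delta,\delta',h,h')=(\partial,\partial_J,2h_{e'},2h_{J^{-1}e}).
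\]
Finally $\{d,h_1\}=1$ on $F$. So $F$ contributes to none of the cohomologies, and the inclusions are quasi-isomorphisms.

For either pair, a $\delta'$-exact form lies in $F$. If it is also $\delta$-closed, it is $\delta\delta'$-exact by the claim.
\end{proof}

In the language of \cite{St}, the lemma splits the forms into dots and squares, with no longer zigzags.

\section{Three flat manifolds}\label{sec:manifolds}

\subsection{The setting}\label{ssec:setting}
Let $U=\R f_1\oplus\R f_2$. Given positive integers $k,l$, define reflections of $U$ by
\[
\sigma_1f_1=-f_1,\quad \sigma_1f_2=f_2+kf_1,\qquad
\sigma_2f_1=f_1+lf_2,\quad \sigma_2f_2=-f_2 .
\]
They generate a dihedral group $G$. The element $C=\sigma_2\sigma_1$ has determinant $1$ and trace $kl-2$. We denote its eigenvalues by $\mu^{\pm1}$.

The group $G$ preserves the symmetric form $q$ given by
\[
q(f_1,f_1)=2l,\qquad q(f_2,f_2)=2k,\qquad q(f_1,f_2)=-kl,
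\]
whose determinant is $kl(4-kl)$. Suppose $kl\neq4$, and let $\varepsilon$ be the sign of $4-kl$. We choose linear coordinates $u_1,u_2$ on $U$ in which $\sigma_1=\diag(1,-1)$ and $q$ is proportional to
\[
q_\varepsilon=u_1^2+\varepsilon u_2^2 .
\]
We use three choices of $(k,l)$, one for each manifold:
\[
\begin{array}{c|c|c|c}
 & (k,l) & \mu & \varepsilon\\ \hline
M & (2,3) & 2+\sqrt3 & -\\
X & (2,1) & i & +\\
Y & (3,1) & \exp(i\pi/3) & +
\end{array}
\]

\subsection{The fibre}
In each case we define a torus $T=(U\otimes\HH)/\Lambda$, with two affine involutions $\tau_1,\tau_2$ whose linear parts are $\sigma_1\otimes1$ and $\sigma_2\otimes1$. Put $\Lambda_1=\Z f_1+\Z f_2$.

For $Y$, let $\Lambda=\Lambda_1\otimes(\Z+\Z I+\Z J+\Z K)$ and $\tau_j=\sigma_j\otimes1$.

For $M$ and $X$, where $k=2$, put
\[
\Lambda_2=\Z f_1+\Z\tfrac l2f_2,\qquad v_1=f_1+f_2,\qquad v_2=f_1+\tfrac l2f_2 .
\]
Both $\Lambda_1$ and $\Lambda_2$ are stable under $G$. The reflection $\sigma_1$ is $\diag(-1,1)$ in the basis $f_1,v_1$ of $\Lambda_1$, and $\sigma_2$ is $\diag(-1,1)$ in the basis $\frac l2f_2,v_2$ of $\Lambda_2$. Set
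\begin{gather*}
\Lambda=(\Lambda_1\otimes1)\oplus(\Lambda_2\otimes I)\oplus(\Lambda_1\otimes J)\oplus(\Lambda_1\otimes K),\\
\tau_1(t)=(\sigma_1\otimes1)t+\tfrac12v_1\otimes1,\qquad
\tau_2(t)=(\sigma_2\otimes1)t+\tfrac12v_2\otimes I .
\end{gather*}
Each $\tau_j$ is an involution of $T$. It has no fixed points, because it moves one circle coordinate by $\frac12$. A similar use of the dihedral group of order $8$ appears in the hyperelliptic threefolds of \cite{CD}.

\subsection{The manifolds}
Let $n\geq3$ for $M$ and $X$, and let $n\geq4$ for $Y$. Put $B=\HH\oplus\HH^{n-3}$, with its standard real coordinates $x_1,\dots,x_{4n-8}$, and let $\Gamma_0=\Z^{4n-8}$ be the standard lattice of translations. Define
\[
\iota:B\to B,\qquad \iota(x',x'')=(-x',\,x''+c),\qquad c=(\tfrac12,0,\dots,0)\in\HH^{n-3}.
\]
For $n=3$ the second component is absent. The group $\Gamma=\Gamma_0\cup\Gamma_0\iota$ acts properly discontinuously and cocompactly on $B$.

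On the coordinate $x_1$, the group $\Gamma$ acts through the infinite dihedral group generated by
\[
s_1(x_1)=-x_1,\qquad s_2(x_1)=1-x_1 .
\]
This group is the free product of two groups of order $2$, so $s_j\mapsto\tau_j$ defines an action of $\Gamma$ on $T$. A translation $\gamma\in\Gamma_0$ acts by $(\tau_2\tau_1)^{\gamma_1}$, where $\gamma_1$ is its first coordinate. Every element of $\Gamma_0\iota$ acts by a conjugate of $\tau_1$ or $\tau_2$.

\begin{definition}
We define $M$, $X$ and $Y$ as the quotient $(B\times T)/\Gamma$, for the respective choice of data.
\end{definition}

Write $V=B\oplus(U\otimes\HH)=\R^n\otimes\HH$, where $\R^n=\R\oplus\R^{n-3}\oplus U$. We give $V$ the hypercomplex structure defined by left multiplication on $\HH$. The coordinates $u_1,u_2$ identify the spaces $V$ of the three constructions. We let $g\in O(q_\varepsilon,\C)$ act on $\C^n$ by
\begin{equation}\label{eq:embedding}
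\diag(\det g,\ 1_{n-3},\ g),
\end{equation}
and denote the resulting subgroup of $GL(n,\C)$ by $O_\varepsilon$. Elements of $GL(n,\C)$ act on $\Ext V_\C^*$ by pullback. This action commutes with $Sp(1)$, and hence preserves types.

\begin{lemma}\label{lem:manifolds}
The spaces $M$, $X$ and $Y$ are compact connected $SL(n,\HH)$-manifolds. Their Obata connections are flat, with holonomy $G\subset O_\varepsilon$. The manifolds $X$ and $Y$ are hyperk\"ahler.
\end{lemma}

\begin{proof}
Non-trivial elements of $\Gamma_0$ have no fixed points on $B$. Elements of $\Gamma_0\iota$ have none on $T$ in the cases of $M$ and $X$, and none on $B$ when $n\geq4$. So the quotients are compact manifolds.

The linear parts of the elements of $\Gamma$ are the matrices \eqref{eq:embedding} with $g\in G$. These are real matrices of determinant $1$, so they lie in $SL(n,\HH)$. Thus the hypercomplex structure and the standard flat connection descend, and the latter is the Obata connection. If $\varepsilon=+$, then $G$ preserves the Euclidean metric of $V$, which descends to a flat hyperk\"ahler metric.
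\end{proof}

The following proposition is proved in the appendix.

\begin{prop}\label{prop:splitting}
Let $Z$ be one of $M$, $X$, $Y$. Then $A(Z)=P(Z)\oplus F$ with $F$ contractible.
\end{prop}

\subsection{Absence of HKT metrics}\label{ssec:noHKT}
For the data of $M$, let $N=(B\times T)/\Gamma_0$. This is a double cover of $M$. Let $U_\pm\subset U$ be the eigenlines of $C$ with eigenvalues $\mu^{\pm1}$, and put $V_\pm=U_\pm\otimes\HH$. Then
\[
V=B\oplus V_+\oplus V_-
\]
is a sum of quaternionic subspaces. We assign the \emph{weights} $0$, $1$, $-1$ to $B^*$, $V_+^*$, $V_-^*$, and extend additively to $\Ext V^*_\C$. The weights that occur satisfy $|w|\leq4$.

A form on $B\times T$ which is invariant under the translations of $T$ is a map $\alpha:B\to\Ext V_\C^*$. It descends to $N$ if and only if its components $\alpha_w$ of weight $w$ satisfy
\begin{equation}\label{eq:automorphy}
\alpha_w(x+\gamma)=\mu^{-w\gamma_1}\alpha_w(x)\qquad\text{for all }\gamma\in\Gamma_0 .
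\end{equation}

\begin{prop}\label{prop:noHKT}
The manifold $M$ admits no HKT metric, and $(M,L)$ is not K\"ahler for any induced complex structure $L$.
\end{prop}

\begin{proof}
We use averaging, as in \cite{FG}. Suppose that $M$ has an HKT metric. Pull it back to $B\times T$ and average it over the translations of $T$. These translations preserve $I,J,K$, they are normalized by $\Gamma_0$, and the HKT condition is linear. So we obtain an HKT metric on $N$ whose fundamental form $\Omega$ depends only on $x\in B$.

A hyperhermitian metric on the quaternionic line $V_+$ is unique up to a positive factor. Hence the component of $\Omega$ in $\Ext^2V_+^*$ is $\varphi(x)\Omega_+$, where $\varphi>0$ and $\Omega_+$ is constant and non-zero. The component of $\partial\Omega$ in $B^*\otimes\Ext^2V_+^*$ is $\partial\varphi\wedge\Omega_+$, so $\partial\varphi=0$. Since $\varphi$ is real, it is constant. This contradicts \eqref{eq:automorphy} with $w=2$.

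Similarly, a K\"ahler form on $(M,L)$ gives by averaging a K\"ahler form on $(N,L)$ which depends only on $x$. Its component in $\Ext^2V_+^*$ is non-zero by positivity and constant by closedness. This again contradicts \eqref{eq:automorphy}.
\end{proof}

\section{Realizing the quasi-isomorphisms}\label{sec:qis}

\subsection{Parallel forms as invariants}
Put
\[
R_\varepsilon=\big(\Ext V_\C^*\big)^{O_\varepsilon}.
\]
This is a graded algebra, stable under $Sp(1)$ and under conjugation. Let $\Omega_0$ be the fundamental form of the Euclidean metric on $V$, and let $\Phi_0=\Omega_0^n$. Then $\Omega_0\in R_+$. A matrix $g\in GL(n,\C)$ multiplies $\Phi_0$ and $\ol\Phi_0$ by $(\det g)^2$, so these two forms lie in both $R_+$ and $R_-$.

\begin{lemma}\label{lem:invariants}
We have
\[
P(M)=R_-,\qquad P^{\bullet,0}(X)=R_+^{\bullet,0},\qquad P(Y)=R_+ .
\]
\end{lemma}

\begin{proof}
The parallel forms are the invariants of the holonomy group $G$, which is generated by $\sigma_1$ and $C$. The group $O_\varepsilon$ is generated by $\sigma_1$ and its identity component $SO(q_\varepsilon,\C)\cong\C^\times$. Under this isomorphism $C$ corresponds to $\mu^{\pm1}$.

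The characters $z$ and $z^{-1}$ of $\C^\times$ each occur four times in $V_\C^*$ and twice in $\Ext^{1,0}V^*$. All the other characters which occur there are trivial. So the characters $z^w$ occurring in $\Ext V^*_\C$ have $|w|\leq4$, and those occurring in $\Ext^{\bullet,0}V^*$ have $|w|\leq2$.

For $M$ and $Y$ we have $\mu^w\neq1$ whenever $0<|w|\leq4$. For $X$ we have $\mu^w\neq1$ whenever $0<|w|\leq2$. Thus $C$ and $\C^\times$ have the same invariants in each of the three cases.
\end{proof}

\subsection{The Wick rotation}
The next construction is a form of Weyl's unitary trick. Let
\[
S=\diag(i,\ 1_{n-3},\ 1,\ i)\in GL(n,\C),
\]
and let $W=S^*$ be the induced automorphism of the algebra $\Ext V_\C^*$.

\begin{prop}\label{prop:wick}
The map $W$ restricts to an isomorphism of graded algebras $R_+\to R_-$. This isomorphism commutes with $Sp(1)$ and with conjugation, and it fixes $\Phi_0$ and $\ol\Phi_0$.
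\end{prop}

\begin{proof}
The pullback of $q_+$ by $\diag(1,i)$ is $q_-$. Therefore $S^{-1}O_+S=O_-$, and $W$ maps $R_+$ isomorphically onto $R_-$. It commutes with $Sp(1)$, as does every element of $GL(n,\C)$. It fixes $\Phi_0$ and $\ol\Phi_0$ because $\det S=-1$.

It remains to consider conjugation. The matrix
\[
S^2=\diag(-1,\ 1_{n-3},\ 1,\ -1)
\]
is the image of $\sigma_1$ under \eqref{eq:embedding}, so it acts trivially on $R_+$. Also $\ol S=S^{-1}=S^2S$. For $\alpha\in R_+$ we have $\ol\alpha\in R_+$, and hence
\[
\ol{S^*\alpha}=\ol S^{\,*}\ol\alpha=S^*(S^2)^*\ol\alpha=S^*\ol\alpha .\qedhere
\]
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (2) are Lemma~\ref{lem:manifolds} and Proposition~\ref{prop:noHKT}. For (3), put $R=R_+^{\bullet,0}$. By Lemma~\ref{lem:invariants} and Proposition~\ref{prop:wick} we have isomorphisms of algebras
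\[
P^{\bullet,0}(X)=R\xrightarrow{\ W\ }P^{\bullet,0}(M).
\]
They commute with $\JJ$, which is the composition of conjugation with $J\in Sp(1)$. The inclusions of the two ends into $A^{\bullet,0}(X)$ and $A^{\bullet,0}(M)$ are quasi-isomorphisms, by Proposition~\ref{prop:splitting} and Lemma~\ref{lem:criterion}.

The top degree of $R$ is spanned by $\Phi_0$, which is fixed by $W$ and has positive trace on both manifolds. So the two traces agree up to a positive factor. To remove the factor, compose $W$ with the automorphism which multiplies degree $p$ by $t^p$, for a suitable $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Apply the same argument to $R'=R_+$ and the isomorphism $W:P(Y)\to P(M)$. The top degree is now spanned by the volume form $\Phi_0\wedge\ol\Phi_0$, which is fixed by $W$.
\end{proof}

\begin{example}\label{ex:three}
Let $n=3$, and index the three copies of $\HH$ in $V$ by $j=0,1,2$. Fix a basis $\phi,\psi$ of $\Ext^{1,0}\HH^*$ such that $\phi\wedge\psi$ is the fundamental form, and let $\phi_j,\psi_j$ be its copies. Put
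\begin{gather*}
\omega_j=\phi_j\psi_j,\qquad \rho_\varepsilon=\omega_1+\varepsilon\omega_2,\\
y_1=\phi_1\phi_2,\qquad y_2=\psi_1\psi_2,\qquad y_3=\phi_1\psi_2+\psi_1\phi_2 .
\end{gather*}
Then $R_\varepsilon^{\bullet,0}$ has the basis
\[
1;\qquad \omega_0,\ \rho_\varepsilon;\qquad \phi_0y_m,\ \psi_0y_m\ \ (m=1,2,3);\qquad
\omega_0\rho_\varepsilon,\ \omega_1\omega_2;\qquad \omega_0\omega_1\omega_2 .
\]
So the dimensions of $H^{p,0}_\partial$ are $1,0,2,6,2,0,1$ for both $X$ and $M$. The map $W$ sends $\omega_0$ to $-\omega_0$ and $\rho_+$ to $\rho_-$, and it is $-1$ in degree $3$. In particular the hyperk\"ahler form $\omega_0+\omega_1+\omega_2$ of $X$ corresponds to the indefinite form $-\omega_0+\omega_1-\omega_2$ on $M$.
\end{example}

\section{Applications}\label{sec:apps}

\subsection{The converse of the $\partial\partial_J$-lemma}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
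For $n\geq3$, the manifold $M$ satisfies the $\partial\partial_J$-lemma by Proposition~\ref{prop:splitting} and Lemma~\ref{lem:criterion}. It has no HKT metric by Proposition~\ref{prop:noHKT}.

For $n=1$ we have $SL(1,\HH)=Sp(1)$, so the manifold is hyperk\"ahler. For $n=2$, the $\partial\partial_J$-lemma identifies $H^{1,0}_\partial(Z)$ with the corresponding Bott--Chern group. On this group $\JJ$ is antilinear with square $-1$, so its dimension is even. Since $H^{1,0}_\partial(Z)$ is conjugate to $H^1(Z,\mathcal O)$, the theorem of \cite{GLV} quoted in the introduction gives an HKT metric.
\end{proof}

\subsection{Lefschetz classes}
Let $Z$ be an $SL(n,\HH)$-manifold satisfying the $\partial\partial_J$-lemma, so that $\JJ$ acts on $H^{\bullet,0}_\partial(Z)$. Let $\kappa\in H_\partial^{2,0}(Z)$ be fixed by $\JJ$. We say that $\kappa$ satisfies the quaternionic \emph{hard Lefschetz theorem} if
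\[
\kappa^{n-p}:H_\partial^{p,0}(Z)\to H_\partial^{2n-p,0}(Z)
\]
is bijective for all $p\leq n$. It satisfies the \emph{Hodge--Riemann relations} if, for all $p\leq n$, the form
\[
\alpha\longmapsto\tr(\alpha\wedge\JJ\alpha\wedge\kappa^{n-p})
\]
is definite on the kernel of $\kappa^{n-p+1}$ in $H^{p,0}_\partial(Z)$, with the same sign as for $\Omega_0$ on $\Ext^{p,0}V^*$. For $\Omega_0$ on $\Ext^{\bullet,0}V^*$ both properties are standard linear algebra; see for instance \cite[Sections 2 and 3]{GT}.

\begin{proof}[Proof of Corollary~\ref{cor:package}]
The form $\Omega_0$ is invariant under $O_+$. So the Lefschetz isomorphisms of $\Ext^{\bullet,0}V^*$ restrict to isomorphisms on $R_+^{\bullet,0}$, and the Hodge--Riemann forms remain definite on the primitive part of this subalgebra. By Proposition~\ref{prop:wick}, the class $W\Omega_0$ has the same two properties in $R_-^{\bullet,0}=H_\partial^{\bullet,0}(M)$. This proves (1).

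The Euclidean K\"ahler form $\omega_L$ of $V$ is also invariant under $O_+$. It satisfies the usual hard Lefschetz theorem and Hodge--Riemann relations on $\Ext V_\C^*$, and hence on $R_+$. The map $W$ is real, and it preserves $L$-types and the volume form. So $W\omega_L$ satisfies them on $R_-=H^\bullet(M,\C)$. The remaining assertions of (2) follow from Proposition~\ref{prop:splitting}, Lemma~\ref{lem:criterion} and Proposition~\ref{prop:noHKT}.
\end{proof}

\begin{remark}\label{rem:cover}
The appendix shows that the double cover $N$ also satisfies the hypothesis of Lemma~\ref{lem:criterion}. However, $N$ can be distinguished from a hyperk\"ahler manifold by its cohomology.

Take $n=3$ and use the notation of Example~\ref{ex:three}. The $\JJ$-invariant part of $H^{2,0}_\partial(N)$ is $\R\omega_0\oplus Q$, where $Q$ is the four-dimensional real form of the span of $\rho_-,y_1,y_2,y_3$. The square of every non-zero element of $Q$ is a negative multiple of $\omega_1\omega_2$. So if $\tr(\kappa^3)>0$, the form $\alpha\mapsto\tr(\alpha^2\kappa)$ is positive definite on $Q$. The Hodge--Riemann relations allow only one positive direction. Passing from $N$ to $M$ removes the other three.
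\end{remark}

\section{Appendix: the homotopies}

Here we prove Proposition~\ref{prop:splitting}.

\subsection{One Fourier mode}
Let $g$ be an $Sp(1)$-invariant real symmetric bilinear form on $V^*$, possibly degenerate, and extend it complex bilinearly. The operators $I,J,K$ are skew and orthogonal for $g$. Therefore
\[
g(a\zeta,b\zeta)=\langle a,b\rangle\, g(\zeta,\zeta)\qquad\text{for all }a,b\in\HH_\C,\ \zeta\in V_\C^* .
\]
If $g(\zeta,\zeta)\neq0$, let $c_b(\zeta,g)$ be the contraction on $\Ext V_\C^*$ with the vector
\[
\frac{g(b\zeta,\,\cdot\,)}{g(\zeta,\zeta)}\in V_\C .
\]
Then
\begin{equation}\label{eq:symbol}
\{(a\zeta)\wedge,\ c_b(\zeta,g)\}=\langle a,b\rangle .
\end{equation}
Like every contraction, $c_b(\zeta,g)$ preserves $\Ext^{\bullet,0}V^*$. If $E$ is an $\HH$-linear automorphism of $V$ such that $E^*$ multiplies $g$ by a non-zero constant, then
\begin{equation}\label{eq:natural}
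E^*\circ c_b(\zeta,g)=c_b(E^*\zeta,g)\circ E^* .
\end{equation}
Finally, for a constant form $\beta$ we have
\[
d_a\big(\exp(\zeta)\beta\big)=\exp(\zeta)\,(a\zeta)\wedge\beta .
\]

\subsection{The manifolds $X$ and $Y$}
Here $G$ is finite. The kernel of $\Gamma\to G$ acts on $B\times T$ by translations, and the quotient is a torus. The manifold $X$ or $Y$ is the quotient of this torus by a finite group of affine isometries with $\HH$-linear linear parts.

A form on the torus is the sum of a constant form and of modes $\exp(2\pi i\eta)\beta_\eta$ with $\eta\neq0$. On the mode $\eta$, define $h_b$ to be $c_b(2\pi i\eta,g)$, where $g$ is the Euclidean form. These operators are uniformly bounded, so they act on smooth forms with zero constant term. They satisfy \eqref{eq:clifford} by \eqref{eq:symbol}, and they commute with the finite group by \eqref{eq:natural}. Taking invariants gives the proposition for $X$ and $Y$.

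\subsection{A decomposition of the forms on $N$}
We now use the data of $M$ and the notation of Section~\ref{ssec:noHKT}. Identify $A(N)$ with the $\Gamma_0$-invariant forms on $B\times T$, and define two subspaces:
\begin{itemize}
\item $F_1$ consists of the forms whose average over the translations of $T$ is zero;
\item $F_2$ consists of the $T$-invariant forms whose component of weight $0$ has mean zero over $B/\Gamma_0$.
\end{itemize}
The component of weight $0$ is periodic by \eqref{eq:automorphy}, so its mean is defined. The parallel forms on $N$ are the constant forms of weight $0$. Hence
\begin{equation}\label{eq:decomposition}
A(N)=P(N)\oplus F_1\oplus F_2 .
\end{equation}
Each summand is stable under $Sp(1)$ and under all $d_a$. We show that $F_1$ and $F_2$ are contractible.

\subsection{Modes along the fibre}
Fix hyperhermitian norms on $V_\pm^*$. For $\xi$ in the dual lattice $\Lambda^*$, write $\xi=\xi_++\xi_-$ with $\xi_\pm\in V_\pm^*$.

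\begin{lemma}\label{lem:liouville}
There is a constant $\nu>0$ such that $|\xi_+|\geq\nu/|\xi|$ for all non-zero $\xi\in\Lambda^*$.
\end{lemma}

\begin{proof}
The lattice $\Lambda^*$ is a direct sum of four lattices in copies of $U^*$, each stable under $C^*$. Let $\eta$ be a non-zero component of $\xi$. Since $\mu$ is irrational, $\eta$ is not an eigenvector of $C^*$. So $\det(\eta,C^*\eta)$ is a non-zero integer multiple of the covolume of the corresponding lattice. In an eigenbasis of $C^*$, this determinant is a fixed multiple of the product $\eta_+\eta_-$ of the two coordinates of $\eta$. Thus $|\eta_+||\eta_-|$ is bounded below by a positive constant, and the lemma follows.
\end{proof}

Let $g_+$ be the symmetric form on $V^*$ which is the chosen inner product on $V_+^*$ and has kernel $B^*\oplus V_-^*$. Expand $\alpha\in F_1$ along the fibres, and define $h_b$ mode by mode:
\begin{gather*}
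\alpha=\sum_{0\neq\xi\in\Lambda^*}\exp\big(2\pi i\,\xi(t)\big)\,\alpha_\xi(x),\\
h_b\alpha=\sum_{0\neq\xi\in\Lambda^*}\exp\big(2\pi i\,\xi(t)\big)\,c_b(2\pi i\xi,g_+)\,\alpha_\xi(x).
\end{gather*}
By Lemma~\ref{lem:liouville}, the operator $c_b(2\pi i\xi,g_+)$ is defined and has norm $O(|\xi|)$. The coefficients $\alpha_\xi$ and their derivatives decay faster than any power of $|\xi|$, locally uniformly in $x$. So $h_b\alpha$ is smooth.

The linear part of $\gamma\in\Gamma_0$ multiplies $g_+$ by $\mu^{2\gamma_1}$. By \eqref{eq:natural}, $h_b$ commutes with pullback by $\gamma$, and hence preserves $F_1$.

On the mode $\xi$, the operator $d_a$ acts as
\[
a(2\pi i\xi)\wedge\ +\ \sum_j a(dx_j)\wedge\frac{\partial}{\partial x_j}.
\]
The operator $c_b(2\pi i\xi,g_+)$ is the contraction with a constant vector in the complexification of $V_+$, so it anticommutes with the second term. Now \eqref{eq:symbol} gives \eqref{eq:clifford}. Thus $F_1$ is contractible.

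\subsection{Modes along the base}
Let $\alpha\in F_2$. By \eqref{eq:automorphy}, the map $\mu^{wx_1}\alpha_w(x)$ is periodic under $\Gamma_0$. Therefore
\[
\alpha=\sum_{(w,\eta)\neq(0,0)}\exp\big(\zeta_{w,\eta}(x)\big)\,\beta_{w,\eta},
\qquad \zeta_{w,\eta}=-w\log\mu\ dx_1+2\pi i\eta .
\]
Here $|w|\leq4$ and $\eta\in\Z^{4n-8}\subset B^*$. The $\beta_{w,\eta}$ are constant forms of weight $w$, and they decay rapidly in $\eta$.

Let $g_B$ be the symmetric form on $V^*$ which is Euclidean on $B^*$ and has kernel $V_+^*\oplus V_-^*$. Then
\[
\operatorname{Re}\,g_B(\zeta_{w,\eta},\zeta_{w,\eta})=w^2\log^2\mu-4\pi^2|\eta|^2 .
\]
Since $\log\mu=\log(2+\sqrt3)<1.32$, we have $w^2\log^2\mu<28$, while $4\pi^2>39$. So the right hand side is at most $-11|\eta|^2$ when $\eta\neq0$. It is at least $\log^2\mu$ when $\eta=0$ and $w\neq0$. It follows that the operators $c_b(\zeta_{w,\eta},g_B)$ are defined and uniformly bounded.

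These operators contract with vectors in $B_\C$, so they preserve weights. Applying them mode by mode gives operators $h_b$ on $F_2$, which satisfy \eqref{eq:clifford} by \eqref{eq:symbol}. Thus $F_2$ is contractible.

\subsection{Descent to $M$}
The element $\iota\in\Gamma$ induces an involution $\iota^*$ of $A(N)$, whose invariants are $A(M)$. It commutes with $Sp(1)$ and with all $d_a$. It normalizes the translations of $T$, so it preserves $F_1$ and the space of $T$-invariant forms. Since $\sigma_1C\sigma_1=C^{-1}$, it exchanges $V_+$ with $V_-$ and sends weight $w$ to weight $-w$. So it preserves each summand of \eqref{eq:decomposition}.

On $F_1\oplus F_2$, replace $h_b$ by
\[
\tfrac12\big(h_b+\iota^*h_b\iota^*\big).
\]
The new operators still satisfy the conditions of Definition~\ref{def:contractible}, and they commute with $\iota^*$. Taking invariants in \eqref{eq:decomposition} gives
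\[
A(M)=P(M)\oplus(F_1\oplus F_2)^{\iota},
\]
and the second summand is contractible. This completes the proof of Proposition~\ref{prop:splitting}. \qed

\end{document}
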